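\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Open Problem}
\newtheorem*{KR}{Kolmogorov--Rogozin Inequality}
\newtheorem*{OB}{Odlyzko's Bound}

\newcommand{\E}{\mathrm{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Two weights suffice for uniform hypergraphs without twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the edges of a hypergraph weights from $\{1,\dots,w\}$ and color each vertex by the total weight of the edges through it. The hypergraph is weakly $w$-weighted if this can be done with no edge monochromatic. Bennett, Dudek, Frieze and Helenius proved that almost all uniform hypergraphs are weakly 2-weighted, and found exceptions of every uniformity. Their exceptions contain twins, that is, vertices lying in exactly the same edges. Kalkowski, Karo\'nski and Pfender then conjectured that for large $r$ every $r$-uniform hypergraph without twins is weakly 2-weighted. We prove this conjecture, and the proof even allows twin classes of size linear in~$r$. We also find, for each fixed $w\ge2$, how far uniformity can be relaxed. For large $r$, every hypergraph without twins whose edge sizes lie between $r^a$ and $r$ is weakly $w$-weighted if $a>1/(1+\log_2 w)$, and this is false for every $a<1/(1+\log_2 w)$.
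\end{abstract}

\maketitle

\section{Introduction}

Let $H=(V,E)$ be a finite hypergraph without isolated vertices, and write $[w]=\{1,\dots,w\}$. A \emph{weight function} $\omega:E\to[w]$ gives each vertex $v$ the color $c(v)=\sum_{e\ni v}\omega(e)$. Following Bennett, Dudek, Frieze and Helenius~\cite{BDFH}, we call $H$ \emph{weakly $w$-weighted} if some such $\omega$ leaves no edge monochromatic. Two vertices are \emph{twins} if they belong to the same edges. This relation partitions $V$ into \emph{twin classes}, and $H$ is \emph{twin-free} if all of them are singletons.

For graphs without isolated edges three weights are enough. This is the 1-2-3 Conjecture of Karo\'nski, \L{}uczak and Thomason~\cite{KLT}, proved by Keusch~\cite{Keusch}. The case of two weights is less tidy. Two weights suffice for almost all graphs~\cite{ADR}, but it is NP-complete to decide whether they suffice for a given graph~\cite{DW}.

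The hypergraph problem was introduced by Kalkowski, Karo\'nski and Pfender~\cite{KKP}. They proved that $\max\{5,r+1\}$ weights suffice if all edges have at most $r$ vertices and no edge is a set of twins. They also constructed twin-free hypergraphs, with edges of sizes $2$ and~$r$, that need $r+1$ weights. For uniform hypergraphs the picture is different. It was shown in~\cite{BDFH} that for each $r\ge3$ almost all $r$-uniform hypergraphs are weakly 2-weighted, but that some without isolated edges are not. The exceptions found there have twin classes of size $r-1$. In response, the final version of~\cite{KKP} proposes that twins are the only obstruction.

\begin{conjecture}[Kalkowski, Karo\'nski and Pfender]\label{conj:KKP}
If $r$ is large enough, then every twin-free $r$-uniform hypergraph is weakly $2$-weighted.
\end{conjecture}

As noted in~\cite{KKP}, the Fano plane gives a counterexample for $r=3$. For 2-regular hypergraphs the conjecture follows from Thomassen's theorem~\cite{Thomassen} that $r$-uniform $r$-regular hypergraphs are 2-colorable when $r\ge4$.

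In this paper we prove Conjecture~\ref{conj:KKP} and determine how far both of its hypotheses can be weakened. Call $H$ an \emph{$(s,r,\tau)$-hypergraph} if every edge has at least $s$ and at most $r$ vertices and every twin class has at most $\tau$ vertices. What matters is how the ratio $r/s$ compares with
\[
q=s/\tau .
\]
We begin with a lower bound.

\begin{theorem}\label{thm:lb}
For every $w\ge2$ there is a constant $C$ with the following property. For all positive integers $s$ and $\tau$ with $q=s/\tau\ge C$, there is an $(s,r,\tau)$-hypergraph with
\[
r/s\le q^{\log_2 w}(\log q)^C
\]
that is not weakly $w$-weighted.
\end{theorem}

Our main result says that the exponent $\log_2w$ is exactly the threshold. It makes no assumption on the order, the degrees or the codegrees of $H$.

\begin{theorem}\label{thm:main}
For every $w\ge2$ and $0<\eta<1$ there is a constant $q_0$ with the following property. If $H=(V,E)$ is an $(s,r,\tau)$-hypergraph with $q=s/\tau\ge q_0$ and
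\[
r/s\le q^{\log_2 w-\eta},
\]
then $H$ is weakly $w$-weighted. In fact, at least $\big((1-2q^{-\eta/3})w\big)^{|E|}$ weight functions leave no edge monochromatic.
\end{theorem}

Taking first $s=r$ and $w=2$, and then $\tau=1$, we obtain the following.

\begin{corollary}\label{cor:main}\ \\[-15pt]
\begin{enumerate}[label=(\roman*)]
\item There is an absolute constant $K$ such that every $r$-uniform hypergraph whose twin classes have at most $r/K$ vertices is weakly $2$-weighted. In particular, Conjecture~\ref{conj:KKP} holds.
\item Fix $w\ge2$ and $0<a\le1$, and let $r$ be large. If $a>1/(1+\log_2w)$, then every twin-free hypergraph with edge sizes between $r^a$ and $r$ is weakly $w$-weighted. If $a<1/(1+\log_2w)$, then some such hypergraph is not.
\end{enumerate}
\end{corollary}

Thus two weights suffice for twin-free hypergraphs as long as no edge is smaller than $r^{1/2+\varepsilon}$. The bound on twin classes in part~(i) is best possible up to the value of~$K$, by the examples in~\cite{BDFH}.

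To prove Theorem~\ref{thm:main} we place a small set of vertices, called a witness, inside every edge that could be monochromatic. One witness may serve many edges. We then find a weight function under which no witness is monochromatic, using the induction behind the local lemma of Erd\H{o}s and Lov\'asz~\cite{EL}. The local lemma itself does not apply. A witness that depends on $t$ weights may be monochromatic with probability about $t^{-1/2}$, where $t$ is unbounded, and each of these weights may also occur in much likelier bad events. We get around this in two ways. First, we re-expose only a sparse subset of the weights on which a witness depends. Second, we tilt the distribution so that certain pairs of colors repel each other. The tilt is a smooth version of the choice of signs in Bang's lemma~\cite{Bang}, which Yehuda and Yehudayoff~\cite{YY} used to bias product measures away from hyperplanes.

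Our constant $K$ is very large, and the proof says nothing about small uniformities. It also relies on all edges having the same list of possible weights. This leaves two questions.

\begin{problem}
Is every twin-free $r$-uniform hypergraph with $r\ge4$ weakly $2$-weighted?
\end{problem}

\begin{problem}
Does Conjecture~\ref{conj:KKP} remain true if each edge takes its weight from its own list of two real numbers?
\end{problem}

\section{Lower bound}

In this section we prove Theorem~\ref{thm:lb}. The construction modifies the incidence construction of~\cite{KKP}, so that an edge with exponentially many vertices is affected by only a few other edges. Implicit constants depend on $w$ only.

Let $D$ be the least positive even integer with $b:=\binom{D}{D/2}\ge q$. Then $b\le4q$, $D=O(\log q)$ and $2^D\le(D+1)b=O(q\log q)$.

We first need a small $D$-uniform hypergraph that is not $w$-colorable, and we recall the argument of Erd\H{o}s~\cite{Erdos}. Let $X$ be a set of size $wD^2$. Every $w$-coloring of $X$ has a class of size at least $D^2$. A uniformly random $D$-subset of $X$ lies in this class with probability at least
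\[
\left(\frac{D^2-D}{wD^2}\right)^D\ge\frac{w^{-D}}4 .
\]
Take $M=4w^{D+2}D^2$ independent random $D$-subsets. The expected number of $w$-colorings under which none of them is monochromatic is at most $w^{wD^2}e^{-w^2D^2}<1$. So some family $\mc F$ of at most $M$ sets of size $D$ is not $w$-colorable. Choose $\mc F$ minimal, and delete from $X$ the elements that it does not cover. By minimality, every element of $X$ now lies in at least two members of $\mc F$.

The vertices of $H$ are the triples $(A,B,i)$ with $A\in\mc F$, $B\subseteq A$, $|B|=D/2$ and $i\in[\tau]$. Its edges are
\[
g_A=\{(A',B,i):A'=A\}\quad(A\in\mc F),\qquad f_x=\{(A,B,i):x\in B\}\quad(x\in X).
\]
The edges through $(A,B,i)$ determine $A$ and $B$, so every twin class has size $\tau$. We have $|g_A|=b\tau$ and $b\tau\le|f_x|\le Mb\tau/2$. Hence $H$ is an $(s,r,\tau)$-hypergraph with
\[
r/s\le2M=O\big(q^{\log_2w}(\log q)^{2+\log_2w}\big).
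\]
Now let $\omega:E(H)\to[w]$ be arbitrary. The coloring $x\mapsto\omega(f_x)$ of $X$ is constant on some $A\in\mc F$. Since
\[
c(A,B,i)=\omega(g_A)+\sum_{x\in B}\omega(f_x),
\]
the edge $g_A$ is monochromatic. \qed

\section{Tools used in the proof of Theorem~\ref{thm:main}}\label{sec:tools}

We use two classical facts, from~\cite{Rogozin} and~\cite{Odlyzko} respectively.

\begin{KR}
Let $Z_1,\dots,Z_n$ be independent integer-valued random variables, none of which takes any value with probability greater than $2/3$. Then $\Pr(Z_1+\dots+Z_n=z)\le C/\sqrt n$ for all $z$, where $C$ is an absolute constant.
\end{KR}

\begin{OB}
An affine subspace of $\mathbb R^n$ of dimension $d$ contains at most $2^d$ points of $\{0,1\}^n$.
\end{OB}

The next lemma is of a known type (see Harris and Srinivasan~\cite{HS}). We include a short proof in the style of Rosenfeld~\cite{Rosenfeld} and of Wanless and Wood~\cite{WW}.

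\begin{lemma}\label{lem:select}
Let $F_1,\dots,F_n$ be independent random subsets of a finite set $E$, each of size at most $\ell$, where $\ell\ge1$. Suppose that $\sum_i\Pr(f\in F_i)\le\lambda$ for all $f\in E$. Then with positive probability no element of $E$ lies in more than $\Lambda=\lceil12\lambda+\log_2(2\ell)\rceil$ of the sets.
\end{lemma}

\begin{proof}
For $I\subseteq[n]$, let $P(I)$ be the probability that no element lies in more than $\Lambda$ of the sets indexed by $I$. We show by induction on $|I|$ that $P(I\cup\{i\})\ge P(I)/2$ for all $i\notin I$. If the property holds for $I$ but fails for $I\cup\{i\}$, then there are $f\in F_i$ and $J\subseteq I$ with $|J|=\Lambda$ such that $f\in F_j$ for all $j\in J$, and the property holds for $I\sm J$. By induction $P(I\sm J)\le2^\Lambda P(I)$. Therefore
\begin{align*}
P(I)-P(I\cup\{i\})&\le\sum_{f}\Pr(f\in F_i)\sum_{J}P(I\sm J)\prod_{j\in J}\Pr(f\in F_j)\\
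&\le\ell\,\frac{(2\lambda)^\Lambda}{\Lambda!}P(I)\le\ell\,2^{-\Lambda}P(I)\le\frac{P(I)}2 .\qedhere
\end{align*}
\end{proof}

For a vertex $v$ let $E(v)$ be the set of edges containing $v$, and let $\one_{E(v)}\in\{0,1\}^E$ be its \emph{incidence vector}. The \emph{distance} between two vertices is
\[
\rho(u,v)=|E(u)\,\triangle\,E(v)|.
\]
It satisfies the triangle inequality and vanishes exactly on twins. Balls $B(v,t)=\{u:\rho(u,v)\le t\}$ and diameters always refer to this distance.

An edge \emph{splits} a set $T\subseteq V$ if it meets $T$ without containing it. Let $\partial T$ be the set of edges that split $T$. Whether $T$ is monochromatic depends only on the weights of the edges in $\partial T$. If $T$ has diameter at most $t$, then $|\partial T|\le|T|t$.

Call $T$ \emph{$(k,y)$-spread} if there are sets $X_1,\dots,X_k\subseteq E$, each of size at least $y$, such that all edges in $X_i$ meet $T$ in the same set $A_i$ and the functions $\one_T,\one_{A_1},\dots,\one_{A_k}$ on $T$ are linearly independent. The $X_i$ are then disjoint subsets of $\partial T$. We call them the \emph{blocks} of $T$.

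\begin{lemma}\label{lem:spread}\ \\[-15pt]
\begin{enumerate}[label=(\roman*)]
\item\label{spread:a} Let $T$ have blocks $X_1,\dots,X_k$, and let $Y_i\subseteq X_i$. If all weights outside $Y_1\cup\dots\cup Y_k$ are fixed, then $T$ is monochromatic for at most one value of the vector $\big(\sum_{f\in Y_i}\omega(f)\big)_{i\in[k]}$.
\item\label{spread:b} A set of $k+1$ vertices with affinely independent incidence vectors is $(k,1)$-spread.
\item\label{spread:c} A set of $\kappa=2^k$ vertices at pairwise distance at least $t>0$ is $(k,t/2^\kappa)$-spread.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $T$, the coloring is a fixed function plus $\sum_i\big(\sum_{f\in Y_i}\omega(f)\big)\one_{A_i}$. Two different vectors that make it constant would give a linear dependence among $\one_T,\one_{A_1},\dots,\one_{A_k}$.

(ii) The matrix with rows $(1,\one_{E(v)})$, $v\in T$, has rank $k+1$. Extend its first column to a basis of the column space.

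(iii) Call $A\subseteq T$ popular if $A=f\cap T$ for at least $t/2^\kappa$ edges $f$. By the pigeonhole principle, any two vertices of $T$ are separated by a popular set. Take a maximal family of popular sets whose indicator functions, together with $\one_T$, are linearly independent. These functions span the indicators of all popular sets, so the family still separates any two vertices of $T$. Hence it has at least $\log_2\kappa=k$ members.
\end{proof}

From now on $w$ and $\eta$ are fixed and $H$ satisfies the hypotheses of Theorem~\ref{thm:main}. We assume that $q$ is large in terms of $w$ and $\eta$. Implicit constants depend only on $w$ and $\eta$, and $o(1)$ refers to $q\to\infty$. Define the constants
\[
k=\lceil20000w/\eta\rceil,\qquad\kappa=2^k,\qquad m=\frac1{4\kappa},\qquad m_0=\frac m{2\kappa},
\]
and the parameters
\[
L=r/s,\qquad D=\lfloor\log_2(m_0q)\rfloor,\qquad t_0=q^{\eta/2},\qquad\gamma=q^{-\eta/3}.
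\]
Let $t_1$ be the least power of two with $t_1\ge q^{100w}$. A \emph{scale} is a power of two $t\ge t_1$. Every scale satisfies
\begin{equation}\label{eq:scale}
L\le q^w\le t^{1/100}.
\end{equation}

We choose the witnesses in Section~\ref{sec:choose} and the weights in Section~\ref{sec:weights}.

\section{Every edge that could be monochromatic contains a witness}\label{sec:choose}

Since $\deg v\le c(v)\le w\deg v$, an edge can be monochromatic only if the degrees of its vertices are within a factor $w$ of each other. We call such edges \emph{dangerous}.

A \emph{witness} is a set $T\subseteq V$ of one of three kinds.
\begin{itemize}
\item A \emph{simplex} is $(D,1)$-spread and has $|\partial T|\le q$.
\item A \emph{frame of scale $t$} has $|\partial T|\le t^2$. It is $(k,q^{\eta/4})$-spread if $t=t_1$, and $(k,t^{0.9})$-spread if $t>t_1$.
\item A \emph{pair of scale $t$}, where $t>t_1$, is a set $\{u,v\}$ with $t/2<\rho(u,v)\le2t$.
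\end{itemize}
A pair of scale $t$ also has $|\partial T|\le t^2$. It is $(1,t^{0.9})$-spread, because one of $E(u)\sm E(v)$ and $E(v)\sm E(u)$ has more than $t/4$ elements. Each witness is regarded as carrying its kind, scale and blocks with it. Simplices have no scale.

\begin{proposition}\label{prop:choose}
There is a finite family $\mc T$ of witnesses such that every dangerous edge contains a member of $\mc T$, and every edge of $H$ splits
\begin{enumerate}[label=(\roman*)]
\item at most $Lq^{3\eta/5}$ simplices of $\mc T$,
\item at most $t^2/2$ frames of $\mc T$ of each scale $t$, and
\item at most $t^{1/10}$ pairs of $\mc T$ of each scale $t$.
\end{enumerate}
\end{proposition}

A vertex may lie in arbitrarily many dangerous edges, so edges have to share witnesses. For simplices and frames the following lemma takes care of this.

\begin{lemma}\label{lem:share}
Let $\mc E\subseteq E$ and $b,d,\beta\ge1$. Suppose that for each $e\in\mc E$ we are given a set $W_e\subseteq e$ of diameter at most $d$ and a random nonempty set $T_e\subseteq W_e$ with $|T_e|\le b$, such that $\Pr(v\in T_e)\le\beta/s$ for all $v$. Then there is a family of possible values of the sets $T_e$ such that every $e\in\mc E$ contains a member of the family, and every edge of $H$ splits $O(bd\beta L)$ members.
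\end{lemma}

\begin{proof}
Take the $T_e$ to be independent, and note that $|\partial T_e|\le bd$. Let $\mc E_1\subseteq\mc E$ be maximal such that the sets $W_e$, $e\in\mc E_1$, are pairwise disjoint. For every edge $f$,
\[
\sum_{e\in\mc E_1}\Pr(f\in\partial T_e)\le\sum_{v\in f}\sum_{e\in\mc E_1}\Pr(v\in T_e)\le r\beta/s=\beta L.
\]
By Lemma~\ref{lem:select} we can fix the sets $T_e$, $e\in\mc E_1$, so that each edge splits $O(\beta L+\log(2bd))$ of them.

Let $\mc E_2$ consist of the edges of $\mc E$ that contain none of these sets, and let $v$ belong to $W_e$ for some $e\in\mc E$. By maximality $W_e$ meets $W_{e'}$ for some $e'\in\mc E_1$, so $T_{e'}\subseteq B(v,2d)$. An edge through $v$ that does not contain $T_{e'}$ belongs to $E(v)\sm E(u)$ for some $u\in T_{e'}$. Hence $v$ lies in at most $2bd$ edges of $\mc E_2$. It follows that
\[
\sum_{e\in\mc E_2}\Pr(f\in\partial T_e)\le2bd\beta L
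\]
for every edge $f$. A second application of Lemma~\ref{lem:select} fixes the sets $T_e$, $e\in\mc E_2$, and completes the family.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:choose}]
We divide the dangerous edges $e$ into four types.

\medskip
\noindent\emph{Type I: some $u\in e$ satisfies $|e\cap B(u,t_0)|\ge m_0s$.}
Let $W_e=e\cap B(u,t_0)$. Choose $D+1$ vertices one at a time, each uniformly among the vertices of $W_e$ whose incidence vectors lie outside the affine hull of the earlier ones. By Odlyzko's bound, at most $2^{D-1}\tau\le m_0s/2$ vertices are excluded at any step. So the resulting set $T_e$ satisfies $\Pr(v\in T_e)\le2(D+1)/(m_0s)$. It is $(D,1)$-spread by Lemma~\ref{lem:spread}\ref{spread:b}, and $|\partial T_e|\le2(D+1)t_0\le q$. Thus $T_e$ is a simplex.

Lemma~\ref{lem:share} now provides simplices for all edges of this type, with every edge of $H$ splitting $O(D^2t_0L)\le Lq^{3\eta/5}$ of them.

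\medskip
For every remaining dangerous edge $e$, let $t(e)=2^j$ be the least scale for which some $u_e\in e$ satisfies
\begin{equation}\label{eq:ball}
|e\cap B(u_e,2^j)|\ge\left(2-\frac1j\right)ms.
\end{equation}
Such a scale exists because $|e|\ge s\ge2ms$. If $t(e)=t=2^j>t_1$, then by minimality
\begin{equation}\label{eq:minimal}
|e\cap B(v,t/2)|<\left(2-\frac1{j-1}\right)ms\qquad\text{for all }v\in e.
\end{equation}
We treat each value of $t(e)$ separately.

\medskip
\noindent\emph{Type II: $t(e)=t_1$.}
Let $W_e=e\cap B(u_e,t_1)$, so that $|W_e|\ge ms$. Choose $\kappa$ vertices one at a time, each uniformly among the vertices of $W_e$ at distance more than $t_0$ from the earlier ones. Since $e$ is not of Type~I, fewer than $\kappa m_0s=ms/2$ vertices are excluded at any step. So the resulting set $T_e$ satisfies $\Pr(v\in T_e)\le2\kappa/(ms)$. It is $(k,t_0/2^\kappa)$-spread by Lemma~\ref{lem:spread}\ref{spread:c}, and $|\partial T_e|\le2\kappa t_1$. Thus it is a frame of scale $t_1$.

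Lemma~\ref{lem:share} provides frames for all these edges. By~\eqref{eq:scale}, every edge of $H$ splits $O(t_1L)\le t_1^2/2$ of them.

\medskip
\noindent\emph{Type III: $t(e)=t>t_1$ and $\deg u_e<14t$.}
Since $e$ is dangerous, all its vertices have degree less than $14wt$. So $W_e=e$ has diameter at most $28wt$. Choose $\kappa$ vertices one at a time, each uniformly among the vertices of $e$ at distance more than $t/2$ from the earlier ones. By~\eqref{eq:minimal}, fewer than $2\kappa ms=s/2$ vertices are excluded at any step, so $\Pr(v\in T_e)\le2\kappa/s$. The set $T_e$ is $(k,t/2^{\kappa+1})$-spread and $|\partial T_e|=O(t)$, so it is a frame of scale~$t$.

Lemma~\ref{lem:share} again provides frames for all these edges, with every edge of $H$ splitting $O(tL)\le t^2/2$ of them.

\medskip
\noindent\emph{Type IV: $t(e)=t=2^j>t_1$ and $\deg u_e\ge14t$.}
These edges will receive pairs, which must be shared more efficiently than in Lemma~\ref{lem:share}. Let $W_e=e\cap B(u_e,t)$. By~\eqref{eq:ball} and~\eqref{eq:minimal}, every $v\in W_e$ is at distance more than $t/2$ from at least $ms/j^2$ vertices of $W_e$. Hence at least $m^2s^2/j^2$ elements of $W_e\times W_e$ form pairs of scale $t$. Call these \emph{good for $e$}.

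Among the vertices $u_e$, where $e$ is of this type and scale, choose a maximal set $Z$ with pairwise distances more than $2t$. Assign each such $e$ to some $z\in Z$ with $\rho(z,u_e)\le2t$. Then $W_e$ is contained in $C_z:=B(z,3t)$.

Let $z\in Z$. Every vertex of $B(z,7t)$ lies in at least $\deg z-7t\ge(\deg z)/2$ of the edges through $z$, so double counting gives $|B(z,7t)|\le2r$. The balls $B(z,t)$, $z\in Z$, are disjoint and have at least $ms$ vertices each. If $C_{z'}$ meets $C_z$, then $B(z',t)\subseteq B(z,7t)$. Consequently
\begin{equation}\label{eq:cells}
ms\le|C_z|\le2r,\quad\text{and every vertex lies in at most }2L/m\text{ of the sets }C_z.
\end{equation}

Let $N=\lceil j^4L^2\rceil$. For each $z\in Z$ draw two batches of $N$ independent uniformly random elements of $C_z\times C_z$. If $e$ is assigned to $z$, then each draw is good for $e$ with probability at least $m^2/(4j^2L^2)$. So a given batch contains nothing good for $e$ with probability at most $\exp(-m^2j^2/4)\le t^{-3}$.

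In particular, with probability at least $1-t^{-3}$ the first batch contains a pair $\{u,v\}$ of scale $t$. We count the edges assigned to $z$ that do not contain this pair. At most $6t$ of them contain $z$, since $u,v\in C_z$. Each of the others contains at least $ms$ vertices of $C_z$, while a vertex of $C_z$ lies in at most $3t$ edges that avoid $z$. So there are at most $2r\cdot3t/(ms)=6tL/m$ others, and at most $t^2$ in all.

Apply the union bound to these edges and the second batch. We find that, with probability at least $1-t^{-3}-t^{-1}\ge1/2$, every edge assigned to $z$ contains a drawn pair of scale $t$. Condition on this event, independently for each $z$, and let $F_z$ be the set of edges that split some pair drawn for $z$. Then $|F_z|\le12Nt$. An edge of $F_z$ contains one of the $4N$ drawn vertices, so~\eqref{eq:cells} gives
\[
\sum_{z\in Z}\Pr(f\in F_z)\le\sum_{z\in Z}2\cdot4N\,\frac{|f\cap C_z|}{ms}=O(NL^2)
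\]
for every edge $f$. By Lemma~\ref{lem:select} we can fix the draws so that every edge lies in $O(NL^2)$ of the sets $F_z$. Put all drawn pairs of scale $t$ into $\mc T$. By~\eqref{eq:scale}, every edge splits
\[
O(N^2L^2)=O(j^8L^6)\le t^{1/10}
\]
of them. This completes the proof.
\end{proof}

\section{Many weight functions leave no witness monochromatic}\label{sec:weights}

Let $\mc T$ be the family from Proposition~\ref{prop:choose}. If no member of $\mc T$ is monochromatic, then no edge is. So Theorem~\ref{thm:main} follows from the next statement.

\begin{proposition}\label{prop:weights}
At least $((1-2\gamma)w)^{|E|}$ weight functions $\omega:E\to[w]$ leave no member of $\mc T$ monochromatic.
\end{proposition}

\begin{proof}
We first define the probability space. Let $\mc P\subseteq\mc T$ be the set of pairs. For $T=\{u,v\}\in\mc P$ of scale $t$, fix an order of its two vertices and put
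\[
\Delta_T(\omega)=c(u)-c(v),\qquad\theta_T=t^{-1/5}.
\]
Choose a weight function $\omega\in[w]^E$ together with signs $\sigma\in\{-1,1\}^{\mc P}$, with probability proportional to
\begin{equation}\label{eq:measure}
\exp\Big(\sum_{T\in\mc P}\theta_T\sigma_T\Delta_T(\omega)\Big).
\end{equation}
For fixed $\sigma$ the exponent is a linear form in $\omega$. The coefficient of $\omega(f)$ has absolute value at most $\sum_{t>t_1}t^{1/10}t^{-1/5}=O(t_1^{-1/10})=o(\gamma)$, where the sum is over scales. Therefore:
\begin{itemize}
\item[($*$)] Given $\sigma$, the weights are independent, and each takes each value in $[w]$ with probability between $(1-\gamma)/w$ and $(1+\gamma)/w$.
\end{itemize}
The same is true if one term is removed from the sum in~\eqref{eq:measure}.

Put $p_T=2w^{-D}$ if $T$ is a simplex, and $p_T=t^{-24}$ if $T$ has scale $t$. Since $2^D>m_0q/2$, we have $w^{-D}=O(q^{-\log_2w})$. So for every edge $f$,
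\begin{equation}\label{eq:mass}
\sum_{T:\,f\in\partial T}p_T\le2w^{-D}Lq^{3\eta/5}+\sum_{t\ge t_1}t^{-22}=O(q^{-2\eta/5})\le\gamma.
\end{equation}

Let $M_T$ be the event that $T$ is monochromatic. For $\mc S\subseteq\mc T$, let $G(\mc S)$ be the event that no member of $\mc S$ is monochromatic. We claim that
\begin{equation}\label{eq:claim}
\Pr\big(M_T\cap G(\mc S)\big)\le p_T\Pr\big(G(\mc S)\big)\qquad\text{for all }\mc S\subseteq\mc T\text{ and }T\in\mc T\sm\mc S.
\end{equation}
We use induction on $|\mc S|$. Adding the members of $\mc S\sm\mc S'$ one at a time, the induction hypothesis gives
\begin{equation}\label{eq:chain}
\Pr\big(G(\mc S)\big)\ge\Pr\big(G(\mc S')\big)\prod_{T'\in\mc S\sm\mc S'}(1-p_{T'})\qquad\text{for all }\mc S'\subseteq\mc S.
\end{equation}
Below we choose a subset $Y_i$ of each block of $T$. Let $Y$ be their union, and let $\mc S_0$ consist of the members of $\mc S$ that no edge of $Y$ splits. The event $G(\mc S_0)$ depends only on the weights outside $Y$. By~\eqref{eq:mass} and~\eqref{eq:chain},
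\begin{equation}\label{eq:S0}
\Pr\big(G(\mc S)\big)\ge(1-\gamma)^{|Y|}\Pr\big(G(\mc S_0)\big).
\end{equation}

\medskip
\noindent\emph{Case 1: $T$ is a simplex or a frame of scale $t_1$.}
Take $|Y_i|=1$ for a simplex and $|Y_i|=\lceil q^{\eta/4}\rceil$ for a frame. Either way $\gamma|Y|=o(1)$, so~\eqref{eq:S0} gives $\Pr(G(\mc S_0))\le(1+o(1))\Pr(G(\mc S))$.

Condition on $\sigma$ and on the weights outside $Y$, and apply ($*$) and Lemma~\ref{lem:spread}\ref{spread:a}. For a simplex, the conditional probability of $M_T$ is at most
\[
\left(\frac{1+\gamma}w\right)^D=(1+o(1))w^{-D}.
\]
For a frame, the sums of the weights over $Y_1,\dots,Y_k$ are independent. By the Kolmogorov--Rogozin inequality, the conditional probability of $M_T$ is
\[
O(q^{-k\eta/8})=O(q^{-2500w})=o(t_1^{-24}).
\]
In both cases $\Pr(M_T\cap G(\mc S))\le\Pr(M_T\cap G(\mc S_0))\le p_T\Pr(G(\mc S))$.

\medskip
\noindent\emph{Case 2: $T$ is a frame or a pair of scale $t>t_1$.}
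Here the loss in~\eqref{eq:S0} is too large, and we avoid most of it by choosing $Y$ carefully. Call a witness \emph{small} if it is a simplex or has scale at most $t^{1/20}$.

By Proposition~\ref{prop:choose} and~\eqref{eq:scale}, every edge splits at most $q^w+2t^{1/10}\le3t^{1/10}$ small witnesses. Every small witness is split by at most $t^{1/10}$ edges. So each edge splits a small witness in common with at most $3t^{1/5}$ other edges. Let $y=\lceil\sqrt t\,\rceil$. The blocks of $T$ have size at least $t^{0.9}>ky(3t^{1/5}+1)$. Hence we can greedily choose the sets $Y_i$, each of size $y$, so that
\begin{equation}\label{eq:sparse}
\text{no small witness is split by two edges of }Y.
\end{equation}

Let $\mc S_1$ consist of $\mc S_0$ and all small members of $\mc S$. Every member of $\mc S\sm\mc S_1$ is split by an edge of $Y$ and has scale greater than $t^{1/20}$. Summing over such scales $t'$, we get
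\[
\sum_{T'\in\mc S\sm\mc S_1}p_{T'}\le|Y|\sum_{t'>t^{1/20}}(t')^{-22}\le ky\cdot2t^{-1.1}\le\frac12 .
\]
So~\eqref{eq:chain} gives
\begin{equation}\label{eq:S1}
\Pr\big(G(\mc S)\big)\ge\tfrac12\Pr\big(G(\mc S_1)\big).
\end{equation}

Now condition on the weights outside $Y$ and on all signs, except for $\sigma_T$ when $T$ is a pair. Suppose that $G(\mc S_0)$ holds. By~\eqref{eq:sparse}, each member of $\mc S_1\sm\mc S_0$ restricts the weight of a single edge of $Y$. Hence $G(\mc S_1)$ has become a product event
\[
\{\omega(f)\in I_f\text{ for all }f\in Y\}
\]
for some sets $I_f\subseteq[w]$ determined by the conditioning. Call $f\in Y$ \emph{free} if $I_f=[w]$.

Suppose first that more than $y/2$ edges of $Y$ are not free. By ($*$), applied for each value of $\sigma_T$ when $T$ is a pair, the conditional probability of $G(\mc S_1)$ is at most
\[
\left(1-\frac1{2w}\right)^{y/2}\le e^{-y/(4w)}.
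\]

Otherwise every $Y_i$ contains at least $y/2$ free edges. Condition further on the weights of the edges of $Y$ that are not free. This decides whether $G(\mc S_1)$ holds. We show that the conditional probability of $M_T$ is now at most $t^{-25}$.

If $T$ is a frame, then ($*$), Lemma~\ref{lem:spread}\ref{spread:a} and the Kolmogorov--Rogozin inequality bound this probability by $O(y^{-k/2})=O(t^{-k/4})\le t^{-25}$.

If $T$ is a pair, write $\theta=\theta_T$ and $\Delta=\Delta_T$. Summing~\eqref{eq:measure} over $\sigma_T$ shows that the free weights have distribution proportional to $\nu\cdot\cosh(\theta\Delta)$. Here $\nu$ is the product distribution obtained by removing the term of $T$ from~\eqref{eq:measure}, and it satisfies the bounds in~($*$). Since $M_T$ is the event $\Delta=0$, its conditional probability is
\[
\frac{\nu(\Delta=0)}{\E_\nu\cosh(\theta\Delta)}\le\frac1{\E_\nu\cosh(\theta\Delta)}.
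\]
Up to an additive constant, $\Delta$ is a sum of the free weights with coefficients $\pm1$. Let $\omega$ and $\omega'$ be independent samples from $\nu$. For each free edge $f$ we have $\Pr(\omega(f)\ne\omega'(f))\ge1/3$. By the inequality between arithmetic and geometric means,
\begin{align*}
\E_\nu\cosh(\theta\Delta)&\ge\big(\E_\nu e^{\theta\Delta}\cdot\E_\nu e^{-\theta\Delta}\big)^{1/2}
=\prod_{f\text{ free}}\Big(\E\cosh\big(\theta(\omega(f)-\omega'(f))\big)\Big)^{1/2}\\
&\ge\left(1+\frac{\theta^2}6\right)^{y/4}\ge\exp\big(t^{1/10}/30\big)\ge t^{25},
\end{align*}
as required.

Averaging over the conditioning, and then using~\eqref{eq:S0} and~\eqref{eq:S1}, we obtain
\begin{align*}
\Pr\big(M_T\cap G(\mc S)\big)&\le\Pr\big(M_T\cap G(\mc S_1)\big)\\
&\le t^{-25}\Pr\big(G(\mc S_1)\big)+e^{-y/(4w)}\Pr\big(G(\mc S_0)\big)\\
&\le\Big(2t^{-25}+e^{-y/(4w)}(1-\gamma)^{-ky}\Big)\Pr\big(G(\mc S)\big).
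\end{align*}
Since $k\gamma=o(1)$ and $y\ge\sqrt t$, the factor in brackets is at most $t^{-24}=p_T$. This proves~\eqref{eq:claim}.

\medskip
Finally, every witness is split by at least one edge. So~\eqref{eq:mass} and~\eqref{eq:claim} give
\[
\Pr\big(G(\mc T)\big)\ge\prod_{T\in\mc T}(1-p_T)\ge(1-\gamma)^{|E|}.
\]
By ($*$), each weight function has probability at most $((1+\gamma)/w)^{|E|}$. Hence the number of weight functions in $G(\mc T)$ is at least
\[
\left(\frac{1-\gamma}{1+\gamma}\,w\right)^{|E|}\ge\big((1-2\gamma)w\big)^{|E|}.
\]
This proves Proposition~\ref{prop:weights}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
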